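\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Erasures in Property Testing on Hypergrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An erasure-resilient tester has to work after an adversary has hidden an $\alpha$ fraction of the values of its input. Dixit, Raskhodnikova, Thakurta and Varma showed that monotonicity, the Lipschitz property and all other bounded derivative properties of functions $f:[n]^d\to\R$ can be $\eps$-tested with $O(d\log n/\eps)$ queries when $\alpha=O(\eps/d)$. We obtain the same query complexity for $\alpha=O(\eps/\sqrt d)$. This is the largest possible range for testers that look for violations on axis-parallel lines, and it answers their question about such testers.

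We also determine the nonadaptive query complexity for every fraction of erasures. Let $\delta=\eps(1-\alpha)$ and $k=\min\{\sqrt d\,\alpha/\delta,\ \sqrt{d\ln(2+\alpha/\delta)},\ d\}$. We give a nonadaptive tester with $(d/\delta)^{O(1)}(\log 2n)^{O(1+k)}$ queries, and we show that the exponent is optimal up to a constant factor. For constant $\alpha$ and small constant $\eps$, the complexity is $(\log 2n)^{\Theta(\sqrt d)}$. The best previous exponent, known for monotonicity, was $O(d)$.

Along the way, we prove a robust directed Talagrand inequality for all bounded derivative properties. For monotonicity, it removes the factor $\log n$ from the hypergrid inequality of Black, Chakrabarty and Seshadhri.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we ask how much harder it becomes to test a high-dimensional function when part of it is missing. Dixit, Raskhodnikova, Thakurta and Varma~\cite{DRTV} introduced the erasure-resilient model and showed that, on the line, monotonicity and related properties can be tested under any fraction of erasures at almost no extra cost. On the hypergrid $[n]^d$, their testers tolerate an $O(\eps/d)$ fraction of erasures. These testers search for violations on random axis-parallel lines, and an example in~\cite{DRTV} shows that an $O(\eps/\sqrt d)$ fraction of erasures can hide all such violations. Closing this gap was left open.

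We show that $\eps/\sqrt d$ is the right threshold. We then find how the nonadaptive query complexity grows beyond the threshold, all the way to inputs that are almost entirely erased.

\subsection{The Model}

Throughout, $n\ge2$ and $\cD=[n]^d$. The input is a function $f:\cD\to\R\cup\{\perp\}$. We write $\cZ=f^{-1}(\perp)$ for the set of \emph{erased} points and $\cN=\cD\setminus\cZ$ for the other points. The function is \emph{$\alpha$-erased} if $|\cZ|\le\alpha n^d$. For a property $\cP$, let $\dist(f)$ be the minimum, over $g\in\cP$, of the number of points of $\cN$ on which $f$ and $g$ differ. We call $f$ \emph{$\eps$-far} from $\cP$ if $\dist(f)\ge\eps|\cN|$.

\begin{definition}[Erasure-resilient tester~\cite{DRTV}]
Let $\alpha,\eps\in(0,1)$. An \emph{$\alpha$-erasure-resilient $\eps$-tester} for $\cP$ queries an $\alpha$-erased function $f$. With probability at least $2/3$, it accepts when $\dist(f)=0$ and rejects when $f$ is $\eps$-far from $\cP$. It has \emph{one-sided error} if it never rejects when $\dist(f)=0$. It is \emph{nonadaptive} if it chooses all queries before seeing any answer.
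\end{definition}

\subsection{Bounded Derivative Properties and Previous Work}\label{sec:prop}

A \emph{bounded derivative property} (BDP)~\cite{CDJS} is specified by bounds $-\infty\le l_i(t)<u_i(t)\le\infty$, for $i\in[d]$ and $t\in[n-1]$. It consists of all $g:\cD\to\R$ with $l_i(x_i)\le g(x+e_i)-g(x)\le u_i(x_i)$ whenever $x_i<n$. Monotonicity is the case $(l_i,u_i)\equiv(0,\infty)$, and the Lipschitz property is the case $(l_i,u_i)\equiv(-1,1)$. Put
\[
m(x,y)=\sum_{i=1}^d m_i(x_i,y_i),\qquad
m_i(s,t)=\begin{cases}\sum_{r=t}^{s-1}u_i(r)&\text{if }s\ge t,\\[2pt] -\sum_{r=s}^{t-1}l_i(r)&\text{if }s<t.\end{cases}
\]
Then $g\in\cP$ if and only if $g(x)-g(y)\le m(x,y)$ for all $x,y$. The function $m$ takes values in $\R\cup\{\infty\}$. It satisfies $m(x,y)\le m(x,z)+m(z,y)$, with equality if $z$ lies in the box spanned by $x$ and $y$.

An ordered pair $(x,y)\in\cN^2$ is \emph{violated} if $f(x)-f(y)>m(x,y)$. We use the standard fact that $\dist(f)$ is the least size of a set that meets every violated pair. Indeed, if $X\subseteq\cN$ contains no violated pair and $G\in\cP$ satisfies $G\ge f$ on $X$, then $v\mapsto\min\{G(v),\min_{b\in X}(f(b)+m(v,b))\}$ belongs to $\cP$ and agrees with $f$ on $X$. An \emph{$i$-line} is a set of $n$ points that differ only in coordinate $i$. For a line $\ell$, we write $\dist(f_\ell)$ for the least size of a set that meets every violated pair contained in $\ell$.

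\subparagraph*{Testers} Without erasures, every BDP can be tested with $O(d\log n/\eps)$ queries~\cite{CS13,CDJS}, and monotonicity requires $\Omega(d\log n)$ queries for small constant $\eps$~\cite{CS14}. Dixit et al.~\cite{DRTV} match the upper bound when $\alpha\le\eps/(970d)$, or $\alpha\le\eps/(250d)$ for monotonicity. Stronger results are known on the hypercube ($n=2$). There, the distance approximation algorithms of Pallavoor, Raskhodnikova and Waingarten~\cite{PRW} and of Black, Kalemaj and Raskhodnikova~\cite{BKR} yield monotonicity testers with $\mathrm{poly}(d/\eps)$ queries for $\alpha=O(\eps/\sqrt{d\log d})$. Also on the hypercube, Lange et al.~\cite{LLRV} give a tolerant Lipschitz tester with $\eps^{-2}d^{O(\sqrt{d\log(d/\eps)})}$ queries. On general hypergrids, Chandramouleeswaran, Newman, Pelleg and Varma~\cite{CNPV} test monotonicity under any fraction of erasures with $(\log n)^{O(d)}/(\eps(1-\alpha))$ queries.

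\subparagraph*{Lower bounds} For each constant $\kappa\in(0,1/2)$, Pallavoor et al.~\cite{PRW} prove that nonadaptive monotonicity testers on the hypercube need $2^{d^\kappa}$ queries for some $\eps=\Omega(1/\sqrt d)$ and $\alpha=O(1/d^{1-\kappa})$.

\subsection{Our Results}

\subparagraph*{Few erasures} Our first tester makes asymptotically as few queries as the best tester for inputs without erasures.

\begin{theorem}[BDP tester for few erasures]\label{thm:few}
Every BDP on $[n]^d$ has a one-sided error $\alpha$-erasure-resilient $\eps$-tester with query complexity $O(d\log n/\eps)$, for all $\eps\in(0,1)$ and $\alpha\le\eps/(200\sqrt d)$.
\end{theorem}

The analysis rests on the following inequality, proved in Section~\ref{sec:dimred}.

\begin{theorem}[Isoperimetry and dimension reduction]\label{thm:iso}
Fix a BDP and a function $f:\cD\to\R\cup\{\perp\}$. For each $i\in[d]$, let $C_i\subseteq\cN$ meet every violated pair that lies on an $i$-line. Then
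\[
\dist(f)\le 86\sqrt d\,|\cZ|+172\sum_{v\in\cN}\sqrt{|\{i:v\in C_i\}|}.
\]
In particular, $\sum_\ell\dist(f_\ell)\ge\dist(f)/172-\sqrt d\,|\cZ|/2$, where $\ell$ ranges over all axis-parallel lines.
\end{theorem}

For monotonicity on the hypercube, this is the robust directed Talagrand inequality of Khot, Minzer and Safra~\cite{KMS}, as sharpened in~\cite{PRW} and extended to real values in~\cite{BKR}. That case of Theorem~\ref{thm:few} can therefore be deduced from~\cite{BKR}. For monotonicity on hypergrids, Black, Chakrabarty and Seshadhri~\cite{BCS} proved the inequality for Boolean functions with a loss of $\log n$, and the decomposition in~\cite{BKR} carries it over to real values. Theorem~\ref{thm:iso} has no such loss and covers all BDPs.

\subparagraph*{An arbitrary fraction of erasures} For the rest of the paper, let
\begin{equation}\label{eq:k}
\delta=\eps(1-\alpha),\qquad \Lambda=\log_2(2n),\qquad
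k=\min\Big\{\frac{\alpha}{\delta}\sqrt d,\ \sqrt{d\ln\Big(2+\frac\alpha\delta\Big)},\ d\Big\}.
\end{equation}
An $\alpha$-erased function that is $\eps$-far has $\dist(f)\ge\delta n^d$.

\begin{theorem}[BDP tester for all fractions of erasures]\label{thm:all}
Every BDP on $[n]^d$ has a nonadaptive one-sided error $\alpha$-erasure-resilient $\eps$-tester with query complexity $(d/\delta)^{O(1)}\Lambda^{O(1+k)}$, for all $\alpha,\eps\in(0,1)$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lb}
There are absolute constants $\eps_0,k_0>0$ such that the following holds whenever $\eps\le\eps_0$, $k\ge k_0$ and $\delta\ge n^{-d/3}$. Every nonadaptive $\alpha$-erasure-resilient $\eps$-tester for monotonicity on $[n]^d$ makes $\Lambda^{\Omega(k)}$ queries, even with two-sided error. The same is true for every BDP with finite bounds $l_i(t)$, including the Lipschitz property. Moreover, some $\alpha$-erased function is $\eps$-far from monotone and has no violated pair on any axis-parallel line.
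\end{theorem}

The conditions on $k$ and $\delta$ exclude only cases in which the complexity is polynomial in $d\Lambda/\delta$. For $k<k_0$ this follows from Theorem~\ref{thm:all}, and for $\delta<n^{-d/3}$ one can read the whole input. As an illustration, fix a small constant $\eps$. For constant $\alpha$, the nonadaptive complexity is $\Lambda^{\Theta(\sqrt d)}$ as $d$ grows. On the hypercube, $\mathrm{poly}(d)$ nonadaptive queries suffice if and only if $\alpha=O(\log d/\sqrt d)$.

\subparagraph*{Techniques} We take a fractional matching of violated pairs that maximizes the total violation, and we route it along axis-parallel jumps. Weighted matchings were used for BDPs in~\cite{CS13}. The connection between routing and directed isoperimetry goes back to Lehman and Ron~\cite{LR} and is developed in~\cite{CS24}. We construct two routings. The first has small congestion at every point. It comes from the observation that a Talagrand-type functional cannot increase under the comparators of a sorting network. The second has small average congestion, and it comes from a matching of maximum entropy. The two routings account for the first two terms in the definition of $k$.

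\section{Erasure-Resilient Dimension Reduction}\label{sec:dimred}

In this section, we prove Theorem~\ref{thm:iso}. Fix a BDP and an input $f$. To break ties, we perturb $m$. Let
\[
w_i(s,t)=m_i(s,t)+\eta\cdot\mathbf 1[s\ne t],\qquad w(x,y)=\sum_i w_i(x_i,y_i).
\]
The \emph{gain} of a pair of distinct points $x,y\in\cN$ is $f(x)-f(y)-w(x,y)$. We choose $\eta>0$ so small that all violated pairs have positive gain. All other pairs have negative gain. The function $w$ satisfies the triangle inequality.

Let $\cQ_i$ be the set of $g:\cD\to\R$ with $g(x)-g(y)\le w(x,y)$ for all $x,y$ on a common $i$-line. Functions in $\cQ=\bigcap_i\cQ_i$ satisfy this inequality for all $x,y$.

\subsection{An Isoperimetric Inequality from Comparators}

Given $g,g_1,\dots,g_d:\cD\to\R$, let $A(v,\tau)$ be the set of $i$ such that exactly one of $g(v)$ and $g_i(v)$ exceeds $\tau$. For $K\subseteq[d]$, define
\[
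\Phi_K(g;g_1,\dots,g_d)=\sum_{v\in\cD}\int_{\R}\sqrt{|A(v,\tau)\cap K|}\,d\tau .
\]
We write $\|g\|_1=\sum_v|g(v)|$, so that $\Phi_{\{i\}}=\|g-g_i\|_1$.

\begin{lemma}\label{lem:l1}
Let $g:\cD\to\R$, and let $g_i\in\cQ_i$ for all $i$. Then some $h\in\cQ$ satisfies $\|g-h\|_1\le43\,\Phi_{[d]}(g;g_1,\dots,g_d)$.
\end{lemma}

The proof sorts $g$ along random sets of directions and tracks the value at each point, as in~\cite{KMS,BCS}. It ends with the telescoping argument of~\cite{KMS,PRW}. The new ingredient is part (c) of the next claim, whose operators generalize the line sorting of~\cite{DGLRRS}.

\begin{claim}\label{clm:sort}
There are maps $\sS_1,\dots,\sS_d:\R^\cD\to\R^\cD$ such that, for all $i,j$:
\begin{enumerate}
\item[(a)] $\sS_i$ maps into $\cQ_i$ and fixes every element of $\cQ_i$;
\item[(b)] $\sS_i$ maps $\cQ_j$ into $\cQ_j$;
\item[(c)] $\Phi_K(\sS_ig;\sS_ig_1,\dots,\sS_ig_d)\le\Phi_K(g;g_1,\dots,g_d)$ for all $K$ and all functions $g,g_1,\dots,g_d$. In particular, $\sS_i$ does not increase $\ell_1$ distances.
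\end{enumerate}
\end{claim}

\begin{proof}
For $s\ne t$ with $\mu=w_i(s,t)<\infty$, the \emph{comparator} $(s,t)$ acts on $p\in\R^n$ by
\[
(p_s,p_t)\ \longmapsto\ \big(\min\{p_s,\,p_t+\mu\},\ \max\{p_s-\mu,\,p_t\}\big).
\]
It moves the excess $e=\max\{p_s-p_t-\mu,0\}$ from position $s$ to position $t$. Apply all comparators repeatedly, in a fixed cyclic order. Choose $q\in\R^n$ with $q_s-q_t\le m_i(s,t)$ for all $s,t$. A step with excess $e$ lowers $\|p-q\|_2^2$ by $2e(\mu-q_s+q_t)\ge2\eta e$. Hence the excesses have a finite sum, the process converges, and all excesses vanish at the limit. Let $\sS_i$ replace the values on every $i$-line by this limit. This gives (a).

Comparators preserve the pointwise order and commute with adding a constant. So a pointwise inequality $p\le p'+c$ between the values on two parallel $i$-lines is preserved by $\sS_i$. For $j\ne i$, the set $\cQ_j$ is defined by inequalities of this form. This gives (b).

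Since $\Phi_K$ is continuous, it is enough to prove (c) for one comparator acting on two points $a,b$ in positions $s,t$ of one line. Pair the level $\tau+\mu$ at $a$ with the level $\tau$ at $b$. For each function $p$, the comparator replaces the two bits $\mathbf 1[p(a)>\tau+\mu]$ and $\mathbf 1[p(b)>\tau]$ by their AND and their OR, respectively. Let $A=A(a,\tau+\mu)\cap K$ and $B=A(b,\tau)\cap K$. If the two bits of $g$ are equal, these sets become $A\cap B$ and $A\cup B$, in some order. If the two bits of $g$ differ, they become $A\setminus B$ and $B\setminus A$, in some order. In the first case, $\sqrt{|A|}+\sqrt{|B|}$ does not increase because the square root is concave. In the second case, it does not increase because the sets shrink. Integrating over $\tau$ gives (c).
\end{proof}

We also need the robust form of Talagrand's inequality on the undirected cube~\cite{KMS}. We include a short semigroup proof in the style of~\cite{Led,IHV}.

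\begin{claim}\label{clm:tal}
Let $b$ and $b_i$, for $i\in K$, be functions $\{0,1\}^K\to\{0,1\}$, where $b_i$ does not depend on coordinate $i$. Under the uniform distribution, $\Var(b)\le\frac\pi2\,\E\sqrt{|\{i:b\ne b_i\}|}$.
\end{claim}

\begin{proof}
Let $E_i$ average over coordinate $i$, let $D_i=\mathrm{Id}-E_i$, and let $T_t=\exp(-t\sum_iD_i)$. Then $T_tb(x)=\E\,b(Y)$, where $Y$ keeps each coordinate of $x$ independently with probability $p=e^{-t}$ and resamples the others. Let $\xi_i$ indicate that coordinate $i$ is kept. Since $\E[b(Y)\mid\xi_i=0]=E_iT_tb(x)$, the covariance of $b(Y)$ and $\xi_i$ is $(1-p)D_iT_tb(x)$. The $\xi_i$ are independent with variance $p(1-p)$, so Bessel's inequality gives
\[
\sum_i\big(D_iT_tb(x)\big)^2\le\frac{p}{1-p}\Var\big(b(Y)\big)\le\frac1{4(e^t-1)} .
\]
Differentiating $\E[b\,T_tb]$ in $t$ and using $\E[b_i\,D_iT_tb]=0$, we obtain
\[
\Var(b)=\int_0^\infty\sum_i\E\big[(b-b_i)D_iT_tb\big]\,dt
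\le\E\sqrt{|\{i:b\ne b_i\}|}\int_0^\infty\frac{dt}{2\sqrt{e^t-1}} .
\]
The last integral equals $\pi/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:l1}]
Abbreviate $\Phi_K=\Phi_K(g;g_1,\dots,g_d)$. Fix $K\subseteq[d]$ and an order on $K$. For $J\subseteq K$, let $\sS_J$ apply the maps $\sS_j$, $j\in J$, in this order. By Claim~\ref{clm:sort}(a,b), the function $\sS_Jg_i$ does not depend on whether $i\in J$. For each $v$ and $\tau$, apply Claim~\ref{clm:tal} to $b(J)=\mathbf 1[\sS_Jg(v)>\tau]$ and $b_i(J)=\mathbf 1[\sS_Jg_i(v)>\tau]$. Now sum over $v$, integrate over $\tau$, and use Claim~\ref{clm:sort}(c). For independent uniform $J,J'\subseteq K$, this gives
\[
\E\|\sS_Jg-\sS_{J'}g\|_1\le\pi\,\Phi_K .
\]
The complement $\bar J=K\setminus J$ is uniform too, so $\E\|\sS_Jg-\sS_{\bar J}g\|_1\le2\pi\Phi_K$ by the triangle inequality. The map $\sS_{\bar J}$ fixes $\sS_{\bar J}g$ and does not increase $\ell_1$ distances. Therefore,
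\begin{equation}\label{eq:half}
\E\|\sS_{\bar J}\sS_Jg-\sS_Jg\|_1\le2\,\E\|\sS_Jg-\sS_{\bar J}g\|_1\le4\pi\Phi_K .
\end{equation}

Now let the order on $K$ be uniformly random, and put $M(K)=\E\|g-\sS_Kg\|_1$. Listing $J$ first and $\bar J$ second again gives a uniformly random order on $K$. So \eqref{eq:half} yields $M(K)\le\E_JM(J)+4\pi\Phi_K$.

Let $K_0=[d]$, and let $K_{j+1}$ be a uniform subset of $K_j$. Then $\E\,M(K_j)\to M(\emptyset)=0$. Also, $\E\,\Phi_{K_j}\le2^{-j/2}\Phi_{[d]}$ by Jensen's inequality. Thus $M([d])\le4\pi\Phi_{[d]}/(1-2^{-1/2})\le43\,\Phi_{[d]}$. Since $\sS_{[d]}g\in\cQ$ for every order, the lemma follows.
\end{proof}

\subsection{Routing the Violated Pairs}

A \emph{matching} $\gamma$ assigns nonnegative weights to ordered pairs $(x,y)$ of distinct nonerased points with $w(x,y)<\infty$, so that the pairs containing any one point have total weight at most $1$. (Thus our matchings are fractional.) A point is \emph{saturated} if this total is $1$. The \emph{size} $|\gamma|$ is the sum of all weights. A matching is \emph{optimal} if it maximizes the weighted sum of gains.

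An optimal matching is supported on violated pairs. Its saturated points meet every violated pair, since otherwise that pair could receive more weight. There are at most $2|\gamma|$ saturated points, so
\begin{equation}\label{eq:size}
|\gamma|\ge\dist(f)/2\qquad\text{for every optimal }\gamma .
\end{equation}

An \emph{$i$-jump} is an ordered pair $(u,v)$ of distinct, possibly erased, points on an $i$-line with $w(u,v)<\infty$. A \emph{path} $p$ is a sequence of consecutive jumps, and $w(p)$ is the sum of $w$ over its jumps. A path from $x$ to $y$ is a \emph{geodesic} if $w(p)=w(x,y)$. A \emph{routing} of $\gamma$ distributes each weight $\gamma(x,y)$ among geodesics from $x$ to $y$. The \emph{load} $L_i(v)$ is the total weight of the $i$-jumps that enter or leave $v$.

\begin{lemma}[Routing with small loads]\label{lem:route}
Some optimal matching has a routing with
\begin{equation}\label{eq:load}
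\sum_{i\in A}L_i(v)\le86\sqrt{|A|}\qquad\text{for all }v\in\cD,\ A\subseteq[d].
\end{equation}
\end{lemma}

\begin{proof}
Consider the linear program with a nonnegative weight for each simple path $p$ between distinct points $a,b\in\cN$. It maximizes the weighted sum of $f(a)-f(b)-w(p)$. The constraints are \eqref{eq:load} and the requirement that each point is an endpoint of total weight at most $1$. Grouping a solution by endpoints gives a matching whose gain is at least the objective value, with equality only if all paths used are geodesics. So it suffices to show that the value of the program is at least the gain of every matching.

Take an optimal dual solution. It consists of numbers $y(a)\ge0$ and $z(v,A)\ge0$, and its value is $\sum_ay(a)+86\sum_{v,A}z(v,A)\sqrt{|A|}$. Put $c_i(v)=\sum_{A\ni i}z(v,A)$. Charge an $i$-jump $(u,v)$ the amount $c_i(u)+c_i(v)$, and let $c(p)$ be the total charge of a path $p$. The dual constraints say that
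\[
y(a)+y(b)+c(p)\ge f(a)-f(b)-w(p)
\]
for simple paths $p$ from $a$ to $b$. They extend to all paths between nonerased points, including empty paths, because $w$ and $c$ are nonnegative on closed paths.

Choose $G\in\cP$ with $G\ge f$ on $\cN$, and define
\[
g(v)=\min\Big\{G(v),\ \min_{b\in\cN,\ p\text{ from $v$ to $b$}}\big(f(b)+y(b)+w(p)+c(p)\big)\Big\}.
\]
The empty path and the dual constraints give $|g-f|\le y$ on $\cN$. Every $i$-jump satisfies $g(u)\le g(v)+w(u,v)+c_i(u)+c_i(v)$. Let $g_i(u)$ be the minimum of $g(v)+c_i(v)+w(u,v)$ over all $v$ on the $i$-line through $u$. Then $g_i\in\cQ_i$ by the triangle inequality, and $|g_i-g|\le c_i$.

Fix $v$ and renumber the directions so that $c_1(v)\ge\dots\ge c_d(v)$. The contribution of $v$ to $\Phi_{[d]}(g;g_1,\dots,g_d)$ is at most
\[
2\int_0^\infty\sqrt{|\{i:c_i(v)\ge\tau\}|}\,d\tau
=2\sum_Az(v,A)\sum_{i\in A}\big(\sqrt i-\sqrt{i-1}\big)
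\le2\sum_Az(v,A)\sqrt{|A|}.
\]
By Lemma~\ref{lem:l1}, there is $h\in\cQ$ such that $\sum_{a\in\cN}|f(a)-h(a)|\le\sum_ay(a)+\|g-h\|_1$ is at most the dual value. Since $h\in\cQ$, the gain of a pair $(a,b)$ is at most $|f(a)-h(a)|+|f(b)-h(b)|$. Hence the gain of every matching is at most the dual value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Take the matching $\gamma$ and the routing from Lemma~\ref{lem:route}. A path that visits an erased point both enters and leaves it. So these paths have total weight at most $43\sqrt d\,|\cZ|$. Every other path is a geodesic inside $\cN$ whose endpoints have positive gain. One of its jumps, say in direction $i$, is therefore violated and has an endpoint in $C_i$. By \eqref{eq:load}, such paths have total weight at most $86\sum_v\sqrt{|\{i:v\in C_i\}|}$. The first statement now follows from \eqref{eq:size}.

For the second statement, form $C_i$ from a smallest set on each $i$-line that meets the violated pairs of that line, and use $\sqrt r\le r$ for integers $r\ge0$.
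\end{proof}

\section{Erasure-Resilient BDP Tester for Few Erasures}\label{sec:few}

In this section, we prove Theorem~\ref{thm:few}. Algorithm~\ref{alg:few} runs the randomized binary search of~\cite{DRTV}, which builds on~\cite{EKKRV}, along random lines. Unlike the tester of~\cite{DRTV}, it abandons an iteration whose search point is erased. This keeps heavily erased lines from using up the query budget.

\begin{algorithm}[h]
\caption{BDP tester for $\alpha\le\eps/(200\sqrt d)$}\label{alg:few}
\begin{algorithmic}[1]
\State \textbf{Accept} as soon as more than $Cd\log n/\eps$ queries are needed, where $C$ is a large constant.
\Loop\ $\lceil1000d/\eps\rceil$ times:
\State Sample $s\in\cD$ and $i\in[d]$ uniformly, and query $s$. If $s$ is erased, start the next iteration.
\State Let $I$ be the $i$-line through $s$.
\Repeat
\State Query uniform points of $I$ until a nonerased point $p$ is found.
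\State \textbf{Reject} if $(s,p)$ or $(p,s)$ is violated.
\State If $p\ne s$, replace $I$ by its part that lies strictly on the same side of $p$ as $s$.
\Until{$p=s$}
\EndLoop
\State \textbf{Accept}.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The algorithm respects its query budget and rejects only after seeing a violated pair. So Theorem~\ref{thm:few} follows from the next lemma.

\begin{lemma}
If $\alpha\le\eps/(200\sqrt d)$ and $f$ is $\eps$-far, then Algorithm~\ref{alg:few} rejects with probability at least $2/3$.
\end{lemma}

\begin{proof}
Run the algorithm without the budget. Given the line $\ell$ of an iteration, $s$ is uniform on $\ell$. If $s\in\cN$, the pivots $p$ follow the search path to $s$ in an independent random binary search tree on $\ell\cap\cN$.

Fix the tree, and call $s\in\ell\cap\cN$ \emph{good} if its search does not reject. The lowest common ancestor of two good points lies between them (possibly at one of them) and forms no violated pair with either. Since $m$ is additive along the line, two good points never form a violated pair. So at least $\dist(f_\ell)$ points of $\ell$ lead to rejection. By Theorem~\ref{thm:iso}, an iteration rejects with probability at least
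\[
\frac1{dn^d}\sum_\ell\dist(f_\ell)\ge\frac\eps d\Big(\frac{0.995}{172}-\frac1{400}\Big)\ge\frac{\eps}{400d}.
\]
Hence all iterations fail to reject with probability at most $e^{-2.5}<1/6$.

A node of the tree whose interval $I$ has $r$ nonerased points is visited for $r$ choices of $s$, and a visit costs $|I|/r$ queries in expectation. The intervals on one level are disjoint. So each level contributes at most one query in expectation over $s\in\ell$, whatever the erasure pattern is. A random binary search tree on at most $n$ keys has expected height $O(\log n)$~\cite{Reed}. By Markov's inequality, the budget is exceeded with probability at most $1/6$ when $C$ is large enough.
\end{proof}

\section{Erasure-Resilient BDP Tester for Any Fraction of Erasures}\label{sec:all}

In this section, we prove Theorem~\ref{thm:all}. Define distributions $\beta$ on subsets of $[d]$ and $\kappa$ on integers $s$ with $|s|<n$ by
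\[
\beta(J)=\frac1{(d+1)\binom d{|J|}},\qquad \kappa(s)\propto\frac1{|s|+1}.
\]
Note that $\kappa(s)\ge1/(2\Lambda(|s|+1))$.

\begin{algorithm}[h]
\caption{Nonadaptive BDP tester for all $\alpha$}\label{alg:all}
\begin{algorithmic}[1]
\Loop\ $\lceil(d/\delta)^C\Lambda^{C(1+k)}\rceil$ times, where $C$ is a large constant:
\State Sample $z\in\cD$ uniformly and $J\sim\beta$.
\State Obtain $x$ from $z$ by adding an independent sample of $\kappa$ to each coordinate in $J$.
\State Obtain $y$ from $z$ in the same way, independently.
\State If $x,y\in\cD$, query both points and \textbf{reject} if $(x,y)$ is violated.
\EndLoop
\State \textbf{Accept}.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

Assume for the rest of the section that $f$ is $\alpha$-erased and $\eps$-far. We write $H$ for Shannon entropy, and all entropies use natural logarithms. The main step is to find violated pairs that differ in a small and nearly random set of directions.

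\begin{lemma}[Well-spread violations]\label{lem:spread}
There is a random triple $(X,Y,J)$ such that $(X,Y)$ is violated, $X$ and $Y$ agree outside $J\subseteq[d]$, and $\E|J|=O(1+k)$. Moreover, each of $(X,J)$ and $(Y,J)$ has relative entropy $O(k+\ln(2d/\delta))$ with respect to the product of the uniform distribution on $\cD$ and $\beta$.
\end{lemma}

We prove the lemma in the next two subsections, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Algorithm~\ref{alg:all} is nonadaptive and has one-sided error. Take $(X,Y,J)$ from Lemma~\ref{lem:spread}, and call the two relative entropies $R_X$ and $R_Y$. Given the triple, let $M$ be uniform in the box spanned by $X$ and $Y$. Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given $(J,M)$.

By symmetry, $f(X)-m(X,M)\ge f(X')-m(X',M)$ with probability at least $1/2$. The right side always exceeds $f(Y')+m(M,Y')$, because $(X',Y')$ is violated and $M$ lies in its box. By the triangle inequality, $(X,Y')$ is violated with probability at least $1/2$.

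Let $R$ be the relative entropy of $(J,M,X,Y')$ with respect to the distribution $\nu$ of $(J,z,x,y)$ in one iteration. Put $a=\E\ln(n^d/\beta(J))$ and $b=\E\sum_{i\in J}\ln(|X_i-Y_i|+1)$. Conditional independence gives
\[
H(J,M,X,Y')=H(J,M,X)+H(J,M,Y)-H(J,M).
\]
Here $H(J,M)\le a$, because relative entropy is nonnegative. Also,
\[
H(J,M,X)\ge H(X,J)+H(M\mid X,Y,J)=a-R_X+b,
\]
and likewise for $Y$. The lower bound on $\kappa$ gives $-\E\ln\nu(J,M,X,Y')\le a+2b+2\,\E|J|\ln(2\Lambda)$. Altogether,
\[
R\le R_X+R_Y+2\,\E|J|\ln(2\Lambda)=O\big(\ln(d/\delta)+(1+k)\ln\Lambda\big).
\]
If an iteration rejects with probability $\rho$, the data processing inequality gives $R\ge\frac12\ln(1/\rho)-\ln2$. Thus $\rho\ge e^{-2R}/4$, and the stated number of iterations suffices.
\end{proof}

\subsection{From Routings to Well-Spread Violations}

We measure a load vector $L(v)=(L_1(v),\dots,L_d(v))$ by
\[
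\Psi(a)=\inf_{\lambda>0}\sum_{i=1}^d\big(\lambda+a_i\ln(1+a_i/\lambda)\big),\qquad a\in\R_{\ge0}^d .
\]
The summands are jointly convex and homogeneous in $(\lambda,a_i)$. So $\Psi$ is convex and positively homogeneous. It is also nondecreasing in each coordinate. Writing $|a|=\sum_ia_i$ and $\ln^+=\max\{\ln,0\}$, we have
\begin{equation}\label{eq:psi}
|a|\le\Psi(a)\qquad\text{and}\qquad\sum_ia_i\ln^+\frac{2da_i}{|a|}\le\Psi(a).
\end{equation}
The first bound follows from $x\le1+x\ln(1+x)$. For the second, split the logarithm into $\ln^+(a_i/\lambda)+\ln^+(2d\lambda/|a|)$ and use $\ln^+x\le x/2$ on the last term.

A \emph{core} of an optimal matching $\gamma$ is a restriction of $\gamma$ to $\cN_1\times\cN_2$, for disjoint sets $\cN_1,\cN_2\subseteq\cN$, that has size at least $|\gamma|/4$. A random bipartition of $\cN$ shows that every optimal matching has a core. By \eqref{eq:size}, every core has size at least $\delta n^d/8$.

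\begin{claim}\label{clm:remix}
Consider a routing of a core of size $W$, and a set $B$ with $\cZ\subseteq B\subseteq\cD$. Suppose that $\sum_{v\in B}\Psi(L(v))\le KW$, and that $L_i(v)\le86$ for all $i$ and all $v\notin B$. Then Lemma~\ref{lem:spread} holds with $K$ in place of $k$.
\end{claim}

\begin{proof}
We first make the paths memoryless. Let $F(u,v)$ be the weight carried by the jump $(u,v)$. Let $s(v)$ and $t(v)$ be the weights of the paths that start and end at $v$. Put
\[
\theta(v)=s(v)+\sum_uF(u,v)=t(v)+\sum_uF(v,u).
\]
Start weight $s(v)$ at each point $v$. From a point $u$, move to $v$ with probability $F(u,v)/\theta(u)$, and stop with probability $t(u)/\theta(u)$. Every point with $\theta>0$ lies on a routed path, so this Markov chain stops almost surely. The weighted numbers of visits are therefore the unique solution of $x(v)=s(v)+\sum_ux(u)F(u,v)/\theta(u)$, which is $x=\theta$.

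Thus the new paths have the same $s$, $t$ and $F$ as the old ones, and they lead from $\cN_1$ to $\cN_2$. Replacing the core by their endpoint pairs gives a matching whose gain is at least the optimum. Hence every new path is a geodesic between the points of a violated pair.

Cut each new path at all its visits to $\cD\setminus B$. The resulting \emph{pieces} have nonerased endpoints, and their interior points lie in $B$. The total weight with which a piece $p=(v_0,\dots,v_j)$, $j\ge1$, occurs is
\begin{equation}\label{eq:piece}
q(p)=\tilde s(v_0)\,\tilde t(v_j)\,\frac{\prod_{r=0}^{j-1}F(v_r,v_{r+1})}{\prod_{r=0}^{j}\theta(v_r)},
\end{equation}
where $(\tilde s,\tilde t)=(s,t)$ on $B$ and $\tilde s=\tilde t=\theta$ outside $B$. In both cases, $\tilde s,\tilde t\le87d$.

The gains of the pieces of a geodesic add up to its gain. So every new path has a piece whose endpoints form a violated pair, and such pieces have total weight $Q\ge W$. Sample one of them, with probability $q(p)/Q$. Let $X$ and $Y$ be its endpoints, and let $J$ be the set of directions that it uses. By \eqref{eq:psi},
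\[
\E|J|\le\E j\le1+\sum_{v\in B}|L(v)|/Q\le1+K.
\]

Let $o_i(v)\le L_i(v)$ be the weight leaving $v$ in direction $i$, and let $i_r$ be the direction of $(v_r,v_{r+1})$. We compare $q$ with
\[
q_0(p)=\prod_{r=0}^{j-1}\frac{F(v_r,v_{r+1})}{2d\,o_{i_r}(v_r)} .
\]
The pieces with a given start and a given sequence of $j$ directions have total $q_0$-weight at most $(2d)^{-j}$. By symmetry, at most $d^j/\binom d{|J|}$ such sequences use exactly the set $J$. Summing over $j\ge1$, the pieces with a given start and a given set $J$ have total $q_0$-weight at most $1/\binom d{|J|}$. The log-sum inequality now gives
\[
\E\ln\binom d{|J|}-H(X,J)\le\E\ln\frac{q(p)}{Q\,q_0(p)} .
\]
Since $\tilde t\le\theta$ and $|o(v)|\le\theta(v)$,
\[
\frac{q(p)}{q_0(p)}\le174d^2\prod_{r=1}^{j-1}\frac{2d\,o_{i_r}(v_r)}{|o(v_r)|}.
\]
All pieces together leave $v$ in direction $i$ with weight $o_i(v)$. By \eqref{eq:psi}, the expected logarithm of the last product is at most $\sum_{v\in B}\Psi(o(v))/Q\le K$. So the relative entropy of $(X,J)$ is at most
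\[
K+\ln\big(174d^2(d+1)\,n^d/W\big)=K+O(\ln(2d/\delta)).
\]
Formula \eqref{eq:piece} is symmetric under reversing the paths. The same argument with incoming weights gives the bound for $(Y,J)$.
\end{proof}

\subsection{Routing a Matching of Maximum Entropy}

When $\alpha$ is much larger than $\delta$, the routing of Lemma~\ref{lem:route} may spend too long among erased points. The next lemma gives a better routing for this case. Its entropy inequality is a form of discrete displacement convexity; see~\cite{OV,Sam} for earlier inequalities of this kind.

\begin{lemma}[Routing with small average load]\label{lem:entropy}
Some core, of size $W$, has a routing with $\sum_{v\in\cD}\Psi(L(v))=O\big(W\sqrt{d\ln(2+\alpha/\delta)}\big)$.
\end{lemma}

\begin{proof}
The optimal matchings of largest size form a face of the polytope of matchings. Let $\gamma$ be a vertex of this face. It has no more pairs of positive weight than saturated points, hence at most $2|\gamma|$ such pairs. Let $U$ consist of $\cZ$ and the endpoints of these pairs. Then $|U|\le|\cZ|+4|\gamma|$.

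Take a core of $\gamma$ on $\cN_1\times\cN_2$, and let $W$ be its size. Among all weightings of $\cN_1\times\cN_2$ with the same marginals and gain as the core, choose one that has maximum entropy after dividing by $W$. Substitute it for the core. The matching remains optimal and of largest size, and its set of endpoints is unchanged. Let $(X,Y)$ be a pair drawn from the new core in proportion to its weight. Then $H(X),H(Y)\ge\ln W$. Put $\Delta=\ln(|U|/W)$. Since $|U|\ge2W$ and $|\gamma|\ge\delta n^d/2$, we have $0<\Delta\le\ln(16+8\alpha/\delta)$.

For $I\subseteq[d]$, let $V_I$ be the point that agrees with $Y$ on $I$ and with $X$ on $\bar I=[d]\setminus I$. Note that $w(X,Y)=w(X,V_I)+w(V_I,Y)$.

\medskip\noindent\emph{Step 1: $V_I\in U$.}
Otherwise, $V_I$ is nonerased and carries no weight. Remove a small weight from $(X,Y)$, and add the same weight to each of $(X,V_I)$ and $(V_I,Y)$. This keeps the gain and increases the size, which is impossible.

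\medskip\noindent\emph{Step 2: $H(V_I)\ge\ln|U|-2\Delta$ for every fixed $I$.}
Resample $Y$ from its conditional distribution given $V_I$, independently of $X$. The new pair has the same point $V_I$, the same marginals and the same expected gain. Its entropy is $H(V_I)+H(X\mid V_I)+H(Y\mid V_I)\ge H(X,Y)$. By maximality, equality holds. Equivalently,
\[
H(X,Y)+H(V_I)=H(X,Y_I)+H(X_{\bar I},Y).
\]
Add the same identity for $\bar I$. By submodularity, $H(X,Y_I)+H(X,Y_{\bar I})\ge H(X,Y)+H(X)$, and similarly with $X$ and $Y$ exchanged. Hence $H(V_I)+H(V_{\bar I})\ge H(X)+H(Y)\ge2\ln W$. Finally, $H(V_{\bar I})\le\ln|U|$ by Step 1.

\medskip\noindent\emph{Step 3: the routing and its loads.}
Give the coordinates independent uniform times in $[0,1]$. Route each pair $(x,y)$ by changing $x_i$ to $y_i$ in order of time. These paths are geodesics.

No point $v$ is both entered and left in the same direction $i$. Indeed, suppose that a path for $(x,y)$ uses the $i$-jump $(a,v)$ and a path for $(x',y')$ uses the $i$-jump $(v,b)$. Since $w(a,b)\le w(a,v)+w(v,b)-\eta$, we get $w(x,y')+w(x',y)\le w(x,y)+w(x',y')-\eta$. Exchanging partners on a small weight would then increase the gain.

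So $L_i(v)$ is the absolute value of the net weight entering $v$ in direction $i$. Under $\Pr_t$, let $I$ contain each coordinate independently with probability $t$, independently of $(X,Y)$. Then
\[
L_i(v)=W\Big|\int_0^1\big(\Pr\nolimits_t[V_{I\cup\{i\}}=v]-\Pr\nolimits_t[V_{I\setminus\{i\}}=v]\big)\,dt\Big| .
\]
Put $\sigma=t(1-t)$, $p_i(v)=\Pr_t[i\in I\mid V_I=v]$ and $r_i(v)=|p_i(v)-t|/\sigma$. By Bayes' rule, the integrand has absolute value $\Pr_t[V_I=v]\,r_i(v)$. The monotonicity, convexity and homogeneity of $\Psi$ give
\begin{equation}\label{eq:int}
\sum_v\Psi(L(v))\le W\int_0^1\E_t\,\Psi\big(r(V_I)\big)\,dt .
\end{equation}

\medskip\noindent\emph{Step 4: bounding the integrand.}
Fix $t\in(0,1)$, and abbreviate $r_i=r_i(V_I)$. Clearly $r_i\le1/\sigma$. Also $\E\,r_i\le2$, since it is the $\ell_1$ distance between two distributions.

By Steps 1 and 2, the mutual information between $V_I$ and $I$ is at most $2\Delta$. The bits of $I$ are independent, so their individual mutual informations with $V_I$ sum to at most $2\Delta$. The relative entropy of a Bernoulli($p$) variable with respect to a Bernoulli($t$) variable is
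\[
\int_t^p\frac{p-s}{s(1-s)}\,ds\ge\frac{(p-t)^2}{2(\sigma+|p-t|)} .
\]
Therefore $\sum_i\E[r_i^2/(1+r_i)]\le4\Delta/\sigma$. With $\lambda=\sqrt{\Delta/(d\sigma)}$, we obtain
\[
\frac1d\sum_i\E\frac{r_i^2}{1+r_i}\le\min\{4\lambda^2,2\}\le4\lambda^{4/3}.
\]
Use $\ln(1+x)\le x$ when $r_i\le1$, and $\ln(1+x)\le3x^{1/3}$ when $r_i>1$. This gives
\[
r_i\ln(1+r_i/\lambda)\le\frac{r_i^2}{1+r_i}\Big(\frac2\lambda+\frac6{(\sigma\lambda)^{1/3}}\Big).
\]
Hence $\E_t\Psi(r)\le d\,(9\lambda+24\lambda\sigma^{-1/3})\le33\sqrt{d\Delta}\,\sigma^{-5/6}$. Since $\sigma^{-5/6}$ is integrable on $(0,1)$, the lemma follows from \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We construct a triple for each of the three terms in \eqref{eq:k}.

For the first term, restrict the routing of Lemma~\ref{lem:route} to a core. By \eqref{eq:load}, the $j$-th largest load at any point is at most $86/\sqrt j$. Taking $\lambda=86/\sqrt d$ and using $\ln(1+x)\le\sqrt x$, we get
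\[
\Psi(L(v))\le86\sqrt d+86\sum_{j=1}^dj^{-1/2}(d/j)^{1/4}=O(\sqrt d).
\]
So Claim~\ref{clm:remix} applies with $B=\cZ$ and $K=O(\sqrt d\,\alpha/\delta)$.

For the second term, apply Claim~\ref{clm:remix} with $B=\cD$ to the routing of Lemma~\ref{lem:entropy}.

For the third term, draw $(X,Y)$ from any optimal matching and set $J=[d]$. By \eqref{eq:size}, both relative entropies are at most $\ln(2(d+1)/\delta)$.
\end{proof}

\section{Limitations of Nonadaptive and Line-Based Testers}\label{sec:lb}

In this section, we prove Theorem~\ref{thm:lb}. As in~\cite{PRW}, we hide majority and antimajority functions on a secret set of coordinates and erase their middle layers. Real values let us place such a function in every cell of a partition of the domain. A secret scale in each coordinate raises the base of the exponential from a constant to $\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
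Identify $[n]$ with $\{0,\dots,n-1\}$. Let $b=\lfloor\log_2n\rfloor$ and $s=\lfloor c'k\rfloor$, where $c'\le1/64$ is a small absolute constant. We take $k_0$ large, so that $s\ge2$ and $d\ge k_0$ is large.

\medskip\noindent\emph{Cells.}
The first $\lfloor d/2\rfloor$ coordinates get label $0$. Each other coordinate independently gets label $0$ with probability $1/2$, and a uniform label in $[b]$ otherwise. A coordinate with label $j$ is partitioned into consecutive intervals of length $2^j$ inside $[0,2^b)$, and into singletons beyond that. A \emph{cell} is a product of such intervals. Its \emph{dimension} $r$ is the number of its sides that are not singletons. The \emph{height} of a point is the number of these sides in whose upper half it lies.

Fix a set $\Gamma$ of density $\rho$, chosen below, among the settings of the first $\lfloor d/2\rfloor$ coordinates. A cell is \emph{active} if it lies over $\Gamma$ and has $r\ge d/16$. A point of an active cell is \emph{low} if its height is at most $(r-s)/2$, \emph{high} if its height is at least $(r+s)/2$, and \emph{middle} otherwise. Each height occupies at most a $1/\sqrt r$ fraction of the cell. So the middle points have density at most $\rho\min\{1,4s/\sqrt d\}$ in $\cD$.

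For a random point and random labels, each of the last $\lceil d/2\rceil$ coordinates independently contributes to $r$ with probability at least $1/4$. By the Chernoff and Markov inequalities, with probability at least $0.99$ the active cells have density at least $\rho/2$. Call such labels \emph{good}.

We have $s\le r/4$ in every active cell. The standard lower bound on binomial tails then gives an absolute constant $c\in(0,1)$ such that at least a $c\,e^{-s^2/(cd)}$ fraction of the cell is low. A symmetric chain decomposition of $\{0,1\}^r$ matches each low point to a distinct high point above it in the same cell, keeping the offsets within the halves. For good labels, we get a set $\cM$ of at least $\frac12\rho c\,e^{-s^2/(cd)}n^d$ disjoint pairs.

\medskip\noindent\emph{Parameters.}
Let $\rho_0=(12/c)\,\delta\,e^{s^2/(cd)}$, $A=24e/c$ and $\eps_0=1/A$. For small enough $c'$, there are two cases.
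\begin{itemize}
\item If $\alpha/\delta\le A^2$, then $s^2\le cd$ and $4s/\sqrt d\le\alpha/(A\delta)$. In particular, $2\rho_0\le A\delta\le1$.
\item If $\alpha/\delta>A^2$, then $s^2\le\frac c2d\ln(\alpha/\delta)$. In particular, $2\rho_0\le A\delta\sqrt{\alpha/\delta}\le\alpha$.
\end{itemize}
Since $\rho_0\ge\delta\ge n^{-\lfloor d/2\rfloor}$, we can choose $\Gamma$ with $\rho\in[\rho_0,2\rho_0]$. In both cases, the middle points have density at most $\alpha$, and $|\cM|\ge6\delta n^d$ for good labels.

Let $N_0=\lceil(1-\alpha)n^d\rceil$. Since $\delta n^d\ge1$ and $\eps\le1/6$, we have $\lceil2\eps N_0\rceil\le3\eps N_0\le\min\{6\delta n^d,N_0/2\}$. For good labels, fix $\cM'\subseteq\cM$ with $\lceil2\eps N_0\rceil$ pairs, and let $\cN$ be a set of $N_0$ points that contains their endpoints and no middle point. For other labels, erase just the middle points. In either case, the erased set has density at most $\alpha$ and depends only on the labels.

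\medskip\noindent\emph{Two distributions.}
Number the cells in lexicographic order. On a nonerased point of cell number $t$, the value of $f$ is $2t$ plus a bit. In inactive cells, this bit is $0$. Each active cell gets an independent uniform bit $\xi$. In the \textsc{Yes} distribution, its low and high points both use $\xi$. In the \textsc{No} distribution, its low points use $\xi$ and its high points use $1-\xi$.

No pair of points in different cells is violated. So $\dist(f)=0$ for every \textsc{Yes} function. In a \textsc{No} function, a pair of $\cM'$ is violated exactly when its cell has $\xi=1$. Given good labels, at least half of $\cM'$ is violated with probability at least $1/2$, by symmetry. Hence a \textsc{No} function is $\eps$-far with probability at least $0.49$. Its violated pairs differ in at least $s\ge2$ coordinates. This proves the last statement of the theorem.

\medskip\noindent\emph{Indistinguishability.}
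Fix a set of $q$ queries and condition on the labels. Unless some cell contains both a low query and a high query, the answers have the same distribution in the two cases.

Fix two queries $x,y$. For each $i$ with $x_i\ne y_i$, let $G_i=0$ if $x_i,y_i$ lie in different intervals. Let $G_i=b+1$ if they lie in different halves of one interval, and $G_i=1$ if they lie in the same half. At most one label puts them in different halves of one interval, and label $0$ separates them. So $\E\,G_i\le\frac{b+1}{2b}+\frac{b-1}{2b}=1$. The $G_i$ are independent. If $x,y$ are a low and a high point of one cell, then $\prod_iG_i\ge(b+1)^s$. By Markov's inequality, this has probability at most $(b+1)^{-s}$.

Thus a nonadaptive algorithm with $q$ queries distinguishes the two distributions with advantage at most $q^2(b+1)^{-s}$. A constant number of repetitions of a tester achieves advantage at least $0.4$. So a tester needs $\Omega((b+1)^{s/2})=\Lambda^{\Omega(k)}$ queries.

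\medskip\noindent\emph{Other BDPs.}
Suppose that all $l_i(t)$ are finite. As in~\cite{CDJS}, replace $f(x)$ by $\zeta f(x)+\sum_i\sum_{t<x_i}l_i(t)$ for a fixed $\zeta>0$. Pairs that violated monotonicity now violate the BDP. If $\zeta$ is small enough, the \textsc{Yes} functions still have distance $0$, because $l_i<u_i$. The lower bound follows.
\end{proof}

\section{Conclusions and Open Problems}

We showed that bounded derivative properties can be tested at no asymptotic extra cost under an $O(\eps/\sqrt d)$ fraction of erasures, and that testers based on axis-parallel lines cannot go further. Beyond this threshold, the nonadaptive complexity is $\Lambda^{\Theta(k)}$, up to factors polynomial in $d\Lambda/\delta$. Two questions remain.

\begin{itemize}
\item Our query lower bound applies only to nonadaptive testers. We do not know whether an adaptive tester can handle a constant fraction of erasures with $\mathrm{poly}(d,\log n,1/\eps)$ queries. The corresponding question for distance approximation is raised in~\cite{PRW}.
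\item We have not optimized the polynomial factor or the constant in the exponent of Theorem~\ref{thm:all}. In particular, can its prefactor be made linear in $1/\delta$, as it is in the $(\log n)^{O(d)}/\delta$ bound of~\cite{CNPV}?
\end{itemize}

\end{document}
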